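# Kinetics of stripe coarsening in the driven lattice gas: Microscopic growth law and field-induced pinning at low temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Random-walk estimates and simulations suggest that stripes in the driven lattice gas (DLG) widen as $\ell\sim(t/L_\parallel)^{1/3}$. We derive the stripe kinetics from the Metropolis rates in the limit $T\to0$, at any fixed bias $E/T>0$. The time needed for the widths to change by a finite fraction is $2^{L_\parallel+O(\sqrt{L_\parallel})}\,\ell^3e^{16J/T}$. This establishes the exponent $1/3$ and the activation energy in that limit, and replaces the accepted linear dependence on $L_\parallel$ by an exponential one. The cause is that a driven, partly filled row evaporates in proportion to its empty length. We obtain the amplitude in closed form at strong bias. We also prove exponential lifetimes at fixed low temperature and infinite field when longitudinal jumps are fast.

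## I. Introduction

A mixture quenched into its coexistence region separates into growing domains. If it relaxes to equilibrium by diffusion, their size follows the Lifshitz–Slyozov law $t^{1/3}$ [1]. Much less is known when a field maintains a current through the sample. The standard test case is the DLG [2]. At low temperature it forms stripes along the field, with unusually smooth interfaces [3]. States with several stripes last so long that they have been proposed as a separate phase [4].

The accepted account of their decay is due to Levine, Kafri and Mukamel [5] and to Hurtado, Marro, Garrido and Albano [6]. Diffusing defects give a stripe of width $\ell$ a mobility proportional to $1/(L_\parallel\ell)$. With the hole density estimated in [6], the coarsening time is

$$\tau\sim L_\parallel\,\ell^3e^{16J/T}.\tag{1}$$

This scaling has since been applied to lane formation [7]. The argument assumes that successive transfers of particles are unbiased, however full the boundary row of a stripe may be.

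Controlled results exist in neighboring problems. The factor $1/\ell$ is the gambler's-ruin probability familiar from the Kawasaki chain [8], whose driven version was studied in [9]. At zero field, two-dimensional Kawasaki dynamics has been reduced rigorously to a Markov chain for one droplet [10] and for one strip [11]. We know of no such reduction for driven stripes.

We carry it out here for $T\to0$ at fixed $E/T$, and find that the transfers are strongly biased. Equation (1) becomes

$$\tau=2^{L_\parallel+O(\sqrt{L_\parallel})}\,\ell^3e^{16J/T}.\tag{2}$$

The precise statements are (14), (15), (17) and (18). Section V treats infinite field at fixed temperature in the fast-rate version of the model [12,13].

## II. Model and low-temperature limit

The lattice is a torus with $L_\perp$ rows of length $W\equiv L_\parallel$, and $H=-4J\sum_{NN}n_in_j$. A particle jumps to an empty neighboring site at rate

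$$\min\{1,e^{-(\Delta H-E\Delta x)/T}\},\tag{3}$$

where $\Delta x=1,0,-1$ for forward, transverse and backward jumps. Put $\epsilon=e^{-4J/T}$ and $s=e^{-E/T}$. We fix $0<s<1$ and the lattice, and let $\epsilon\to0$. The dynamics is invariant under transverse reflection, and under particle–hole exchange combined with $x\to-x$.

A *flat state* consists of $2n$ alternately full and empty domains parallel to the field, with $n\ge2$. Their widths are $\ell_j$, with mean $\ell=L_\perp/2n$. We start from any flat state with all $\ell_j\ge2\delta\ell$, where $\delta>0$. The coarsening time $\tau$ is the first time at which the system is in a flat state with some $\ell_j\le\delta\ell$.

We assume $\ell\ge\sqrt W$ and $W\ge W_0(s,n,\delta)$, which includes large square lattices. In Secs. III and IV, rates and probabilities are given to leading order in $\epsilon$. The constants $c,C>0$, and those implied by $O$ and $\asymp$, then depend only on $s,n,\delta$.

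Let $h$ be the energy above the flat states, in units of $4J$. If $\deg$ counts occupied neighbors, a jump from $a$ to $b$ costs

$$\Delta h=\deg a-\deg b+1.\tag{4}$$

Downhill jumps have rate 1. Neutral jumps have rate 1, except backward ones, which have rate $s$. Uphill jumps have rate $\epsilon^{\Delta h}s^{-\Delta x}$.

We use two standard facts about finite Markov chains [14]. The first is that the stationary weight of a state is proportional to a sum of products of rates over spanning trees directed towards it. Our rates differ from the zero-field ones by bounded factors, so the stationary measure $\pi$ is comparable to $\epsilon^h$, uniformly in $\epsilon$.

The second concerns a connected set of states of energy at most $h_0$ whose exits all lead above $h_0$. The process returns to the bottom of the set a diverging number of times before leaving. Each exit therefore has asymptotic probability proportional to its flux in the stationary state of the dynamics restricted to the set. We call this the *exit rule*.

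From a flat state $F$, stationarity gives

$$P_F(\sigma_t=\sigma)\le\pi(\sigma)/\pi(F)\le\mathrm{const}\cdot\epsilon^{h(\sigma)}.\tag{5}$$

During a time of order $\epsilon^{-4}$, the expected number of jumps into $h\ge5$ thus tends to zero. So does the fraction of time spent at $h\ge1$. **We may therefore suppress all jumps to $h\ge5$.**

Cut each domain along its midline, obtaining one *cell* per interface. The *charge* of a cell is its particle number minus that in $F$. A cell of energy 0 is flat. A cell of energy 1 has one partly filled row, whose particles form an interval, the *island*. Any cell whose charge is not a multiple of $W$ has energy at least 1.

An interface of energy at most 4 spans at most four rows, and the charge fixes its position. Different interfaces therefore do not touch before $\tau$.

An isolated particle in the gas, or hole in the liquid, is called *free* and has energy 2. A larger detached cluster has energy at least 3. By particle conservation it coexists with a nonflat interface, so it cannot break up or travel through the bulk. Cells thus exchange only single free particles or holes.

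## III. Evaporation from an interface

Let the rows $y\le0$ be full, and let row 1 hold an island of $m$ particles, $1\le m\le W-1$. Write $g=W-m$ for its empty length. Suppose another cell is nonflat, so that this one has energy at most 3.

**(A) Accessible states.** Call a particle above row 1, or a hole below it, a *stray*. Suppose there is one stray, by symmetry a particle, and that row 1 contains $r$ clusters. The energy is $r+2$ if the stray is free. It is $r+1$ if the stray is *perched*, that is, in row 2 on top of a particle.

A second stray appears when a particle leaves row 1 upwards or a hole leaves it downwards. By (4) this costs $1+j-i$. Here $j$ counts its lateral neighbors of the same kind, and $i$ is 1 if the first stray touches the site being filled and 0 otherwise.

For a perched stray, $i=1$ is possible only for a particle next to the support, which has $j\ge1$. Every hole in row 1 has $j\ge1$ if $r=1$, and $j=2$ if $r=0$. Only two possibilities therefore remain within energy 3:

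- A free stray lifts the sole particle of row 1, forming a floating dimer.
- A perched stray lifts an end particle of the island, forming an overhanging dimer.

Both results have energy 3. Their only non-uphill moves return one member of the dimer to row 1, or slide a single supporting particle from under one member to under the other. There are no further states.

Let $Y$ be the height of the highest stray particle above row 1, with $Y=0$ if there is none. None of the dimer moves changes $Y$. It changes only by the symmetric steps of a free stray, or by an upward jump from a perch.

**(B) Emission.** In the absence of strays, a lone particle ($m=1$) evaporates at rate $\epsilon$. For $m\ge2$, each end of the island evaporates at rate $\epsilon^2$, and a particle detached within the row does so at rate $\epsilon$. The total rate is $\epsilon^2(2+b_m)$, where $\epsilon b_m$ is the stationary mean number of isolated particles under the longitudinal dynamics.

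Only two-cluster states contribute to $b_m$. Take first $m,g\ge3$. Let $\epsilon x_i$ be the probability of an isolated particle with $i$ holes behind it, $1\le i\le g-1$.

The island feeds state $1$ at rate $\epsilon/s$ and state $g-1$ at rate $\epsilon s$. Each of these merges back at rate 1. They are joined by two paths, with forward rate 1 and backward rate $s$. Along one the particle crosses the gap in $g-2$ steps. Along the other a hole crosses the island in $m-2$ steps. If $I_g$ and $I_m$ are the currents on these paths, stationarity requires

$$x_1+x_{g-1}=s^{-1}+s,\qquad x_i-sx_{i+1}=I_g,\qquad x_1+I_g+I_m=s^{-1}.\tag{6}$$

It follows that $x_i=I_g/(1-s)+Qs^{g-1-i}$ with $Q$ bounded. The end states have exit rate at most 3, so all $x_i$ lie between $s/3$ and $s^{-1}+s$. Also $I_g=(1-s)x_1+O(s^g)$, and likewise for $I_m$. Hence

$$b_m=ag+O(1+gs^m),\qquad a=\frac1{s(3-2s)}.\tag{7}$$

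The remaining cases are

$$b_{W-1}=0,\qquad b_{W-2}=\tfrac12(s^{-1}+s),\qquad b_2=\tfrac12(W-3)(s^{-1}+s).\tag{8}$$

Indeed, for $g=2$ the only state with an isolated particle merges at rate 2. For $m=2$ the separation of the two particles performs a symmetric walk on $W-3$ values, with merging at rate 2 at both ends.

**(C) Flight.** Each stay on a perch, at energy 2, leads directly to absorption in row 1 with probability at least $c$. To see this, note that the field places the stray at the front of the island with probability at least $1-s$. Each perched state has boundedly many exits of cost 1. By the exit rule, the stray slides off the front with probability at least $c$, and it may then drop on the next move.

Let $N_m$ be the mean number of upward jumps from a perch before absorption, for an infinitely wide gas. We have just shown that it is at most $C$ times the probability of ever perching.

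For $m\ge3$, a particle emitted from position $i$ needs $\min(i,g-i)$ longitudinal steps to interact with the island. Its transverse walk survives that long with probability at most $C\min(i,g-i)^{-1/2}$. Summing over $i$ gives $(2+b_m)N_m=O(\sqrt g)$. Thus $z_m\equiv(2+b_m)(1+N_m)$ satisfies

$$z_m\asymp g,\qquad z_m=ag\,[1+O(g^{-1/2}+s^m)],\qquad 2\le m\le W-1.\tag{9}$$

The case $m=2$ follows from (8) and $N_2\le C$.

Now place a receiving row, holding at most $W-2$ particles, at distance $d=\ell_j+O(1)$. The description in (A) applies at both ends. Let $N$ and $N'$ count jumps away from perches at the emitter and the receiver. Then $Y-N+N'$ is a martingale, so the crossing probability $P$ obeys

$$dP=1+\langle N\rangle-\langle N'\rangle.$$

Each perch at the receiver leads to absorption there with probability at least $c$, so $\langle N'\rangle\le CP$. The same martingale shows that the midline is reached with probability $O(1/\ell)$, so $\langle N\rangle=N_m+O(1/\ell)$. The rate of transfer across the domain is therefore

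$$\frac{\epsilon^2z_m}{\ell_j}\,[1+O(1/\ell)]\quad(m\ge2),\qquad \frac{\epsilon}{\ell_j}\,[1+O(1/\ell)]\quad(m=1).\tag{10}$$

By symmetry, the same rates describe hole emission from a row with $m$ holes. A second emission can interrupt a flight in one situation, which is treated in Sec. IV(C).

## IV. Growth of order

Take three consecutive interfaces $A',A,B$. Between $A'$ and $A$ is liquid of width $\ell_-$, and between $A$ and $B$ is gas of width $\ell_+$. Label the states without strays by their charges:

$$G_k=(0,-k,k),\qquad L_k=(-k,k,0),\qquad D_k=(-k,0,k).$$

The state $G_W$ is flat, with the gas domain displaced by one row. Islands move along their rows much faster than they emit, so their positions are randomized between emissions.

Let $\mu$ denote the mean time spent in a state per unit time spent in $F$. In (A) and (B) we omit factors $1+O(1/\ell)$ from rates and from $\mu$.

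**(A) One pair.** Interface $A$ creates a particle–hole pair at rate $W\epsilon^3$. Let row 0 be its last liquid row. With the hole in row 0 and the particle in row 1, the energy is 3 if they share a column and 2 otherwise.

In the first case they annihilate, or one of them becomes free, each at rate 1. In the second, the distance $d$ from the particle forward to the hole has stationary weight $s^d$. The only two-pair states accessible at energy 3 are overhangs, formed when the two defects are two columns apart. The only non-uphill move of an overhang undoes it.

By the exit rule, each stay of the pair in rows 0 and 1 ends in annihilation with probability at least $c$. Define $z_0/W$ as the mean number of jumps of the particle from row 1 to row 2 before annihilation, for infinitely wide domains. Then $z_0\asymp W$.

Gambler's ruin gives rates $\epsilon^3z_0/\ell_+$ for $F\to G_1$ and $\epsilon^3z_0/\ell_-$ for $F\to L_1$. The transitions $G_1\to F$ and $D_1\leftrightarrow L_1$ have rate $\epsilon/\ell_+$. The transitions $L_1\to F$ and $D_1\leftrightarrow G_1$ have rate $\epsilon/\ell_-$. Direct transitions $G_1\leftrightarrow L_1$ have rate $O(\epsilon/\ell^2)$. The balance equations yield

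$$\mu(G_1)=\mu(L_1)=\mu(D_1)=\epsilon^2z_0.\tag{11}$$

**(B) A second transfer.** By (10) and (11), $G_2$ and $L_2$ are fed at rates $\epsilon^4z_0z_{W-1}/\ell_+$ and $\epsilon^4z_0z_{W-1}/\ell_-$.

Any other second transfer from $G_1$, $L_1$ or $D_1$ puts a lone defect on a flat interface beyond $A'$ or $B$. Three cells are then nonflat, so only lone defects can evaporate within $h\le4$. The new defect must return to the interface that emitted it.

The transition $G_2\to G_1$ has rate $\epsilon^2z_2/\ell_+$. From $G_2$, interface $A$ may also send a hole to $A'$. This leaves two lone holes facing each other, and by reflection symmetry they unite on either side with probability $1/2$. Thus $G_2\leftrightarrow D_2$ has rate $\epsilon^2z_2/2\ell_-$. The rates for $L_2$ follow by exchanging $\ell_+$ and $\ell_-$. Transfers beyond $A'$ or $B$ are again undone. Apart from the passages considered in (D), balance gives

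$$\mu(G_2)=\mu(L_2)=\mu(D_2)=\epsilon^2w,\qquad w=z_0z_{W-1}/z_2.\tag{12}$$

**(C) Two pairs in one cell.** The list in Sec. III fails if a single cell reaches energy 4. This can happen only for a neutral cell, with all the others flat. One free particle together with one free hole is a one-pair state, rare enough not to affect (11). Two pairs in the cell of $A$ arise in two ways, and we show that both change (B) by a relative amount $O(1/\ell)$.

First, a second pair may be created beside the first. By (A), each pair spends a mean time $O(1/\epsilon)$ at $A$ with energy 2, when creation at cost 2 has rate $O(\epsilon^2)$. It spends a mean time $O(1)$ at energy 3 within two rows of $A$, overhangs included, when uphill moves have rate $O(\epsilon)$. The total rate of this route is $O(W\epsilon^4)$.

Second, a flight between $G_1$ and $G_2$ may visit the set $S$ in which $A$ carries two adjacent holes and a perched particle, while $B$ carries a lone particle. The lone particle may then evaporate and enter the cell of $A$. We include the particle–hole images in $S$. The lone particle evaporates boundedly often, on average, during each stay on the perch. Hence, from $S$, either particle reaches the midline before the perched one is absorbed with probability $O(1/\ell)$.

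We need not list all the states that follow. When a particle leaves the cell of $A$, the remainder has charge $-1$ and energy at most 2. Suppose the remainder is not connected to the lone-hole state within energy 3. Then it can neither reach energy 1 nor emit, and the particle must return. If it is so connected, Sec. III(A) shows that it is a lone hole, a free hole, or two adjacent holes with a perched particle. The first two cases are one-pair states. Every other route to $G_2$ or $L_2$ therefore passes through $S$.

Consider the third case, with the free particle in row 4 or higher. The energy is 4, and the only allowed moves are its own steps and the sliding of the perched particle. A route to $S$ that starts near $A$ must thus contain an *attempt*: a step from row 4 to row 5 in such a state, or its particle–hole image. An attempt reaches the opposite interface before returning to row 4 with probability $O(1/\ell)$.

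The mean number of attempts is bounded. From row 4 the particle lands on top of row 0 within a few moves with probability at least $c$. There are then two particles in row 1 and two holes in row 0, at positions

$$p_1<p_2<q_1<q_2<p_1+W.$$

Within energy 3 they cannot pass each other, and the only transverse moves form and undo an overhang. The restricted dynamics satisfies detailed balance with weights

$$\epsilon^h\,s^{\,q_1+q_2-p_1-p_2}.$$

The powers of $s$ are summable over shapes, uniformly in $W$, and each shape has boundedly many exits to energy 4. In the most compact shape, one exit moves the front particle over a hole. By the exit rule this exit has probability at least $c$, and annihilation follows with probability at least $c$. Each return to row 4 therefore leads to a one-pair state before another attempt with probability bounded below.

The first route thus reaches $S$ at rate $O(W\epsilon^4/\ell)$. The second is entered from $G_1$ or $L_1$ at rate $O(W\epsilon^4/\ell)$ and must revisit $S$. Each then needs a further event of probability $O(1/\ell)$, so both change the feeding of $G_2$ and $L_2$ by $O(W\epsilon^4/\ell^2)$. Finally, a flight from $G_2$ or $L_2$ reaches $S$ with probability $O(1/\ell)$, so it is interrupted with probability $O(1/\ell^2)$. These are the claimed relative errors.

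**(D) Transfer of a row.** For $3\le k\le W-3$, a hole emitted from $G_k$ can only visit a flat interface and return. The passage from $G_2$ to $G_{W-2}$ is therefore a birth–death chain. By (10), its rates are $\epsilon^2z_{W-k}/\ell_+$ upwards and $\epsilon^2z_k/\ell_+$ downwards, each within a factor $1+O(1/\ell)$.

Let $\epsilon^2\beta(\ell_+)$ be the rate of leaving $G_2$ along this chain and reaching $G_{W-2}$ before returning. Summing resistances in series gives

$$w\beta(\ell_+)=\frac{\kappa}{\ell_+}\,e^{O(W/\ell)},\qquad \frac1\kappa=\frac1{z_0}\sum_{k=2}^{W-3}\frac{z_2z_3\cdots z_k}{z_{W-1}z_{W-2}\cdots z_{W-k}}.\tag{13}$$

The two symmetries make $\beta$ exactly the same function for both directions and for both kinds of domain.

By (9), $\sum_m\left|\ln[z_m/a(W-m)]\right|=O(\sqrt W)$. Replacing each $z_m$ by $a(W-m)$ turns the $k$th term of the sum into $\binom{W-1}{k}/[a(W-1)]$. Therefore, for every positive bias,

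$$\boxed{\kappa=2^{-W+O(\sqrt W)}.}\tag{14}$$

The barrier is due to the field. At $s=1$, detailed balance gives $z_m=W$ for all $m\ge2$, and the terms in (13) are equal.

At strong bias, $s\to0$ with $W$ fixed, sliding off an edge is much faster than evaporation. Then $N_m\to0$. Also $z_0\to W$, because a pair in one column annihilates or frees its particle at equal rates. Equations (6) and (8) give

$$z_{W-1}\to2,\qquad sz_{W-2}\to\tfrac12,\qquad sz_2\to\tfrac12(W-3),$$

and $sz_m\to(W-m)/3$ for the other $m$. Substitution in (13) yields

$$\lim_{s\to0}\kappa=\frac{W(W-1)(W-2)}{(W-3)\,(2^{W-1}-2W)}.\tag{15}$$

**(E) Motion of the domains.** The state $G_{W-2}$ is a state of type $G_2$ for the displaced flat pattern, now based at $B$. It normally decays to that pattern. It starts another complete passage with probability at most $C\max_j\beta(\ell_j)\ell/z_2\le2^{-W+O(\sqrt W)}$.

During an excursion between flat states, the base interface performs a nearest-neighbor walk around the ring of interfaces. Each passage displaces the crossed domain by one row, against the direction of the walk. The net displacements $X_j$ therefore differ by at most 1. The width $\ell_j$ changes by $X_{j+1}-X_{j-1}$, hence by at most 1.

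To control the drift we must include all passages. Consider the balance equations for the $6n$ states of types $G_2,L_2,D_2$, summed over displaced patterns. Passages across a domain of given width have equal rates in both directions. With the widths frozen and the $O(1/\ell)$ errors dropped, the constant (12) therefore still solves these equations.

The rates in (B) are of order $\epsilon^2z_2/\ell$, and the mean decay time is of the inverse order. The inverse of the balance matrix is thus $O(\ell/\epsilon^2z_2)$. A unit change of width alters $\beta$ by a factor $e^{O(W/\ell)}$, but it affects only a fraction $2^{-W+O(\sqrt W)}$ of the occupation time. Its relative effect is again $O(1/\ell)$. Consequently (12) survives, and the mean rate of steps of domain $j$ in either direction is

$$\epsilon^4K_j\,[1+O(1/\ell)],\qquad K_j=w\beta(\ell_j).\tag{16}$$

The rates between flat states are rational functions of $\epsilon$ and are $O(\epsilon^4)$. Together with (5), this shows that the DLG converges, on the time scale $\epsilon^{-4}$ and up to $\tau$, to a Markov chain on flat states. In this chain a single domain moves by one row, in either direction, at rate

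$$\frac{\kappa}{\ell_j}\exp\!\left[O(W/\ell)+O(2^{-W/2})\right].\tag{17}$$

All other jumps together are rarer by a factor of at least $2^{W/2}$. Moreover, $\epsilon^4\tau$ converges in law to the corresponding hitting time $\tau^*$ of the chain.

It remains to estimate $\tau^*$. The width $\ell_j$ jumps by $\pm1$ at total rate $v_j\asymp K_{j-1}+K_{j+1}$. By (16), its drift is $O(v_j/\ell)$. Let $\mathcal L$ be the generator, and let $K_{\min}$ and $K_{\max}$ be the extreme values of $K_j$ before $\tau^*$.

For $\Phi=\sum_j[\ell_j-\ell_j(0)]^2$ we have $\mathcal L\Phi\le CK_{\max}$, while $\Phi\ge\delta^2\ell^2$ at $\tau^*$. Dynkin's formula gives $\langle\tau^*\rangle\ge c\ell^2/K_{\max}$.

For $\Psi=e^{\lambda\ell_1/\ell}$ we have

$$\mathcal L\Psi\ge\Psi\,v_1\ell^{-2}(\lambda^2/4-C\lambda).$$

Choose $\lambda$ to be a large constant. Since $1\le\Psi\le e^{2n\lambda}$, Dynkin's formula gives $\langle\tau^*\rangle\le C\ell^2/K_{\min}$.

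With (13) and (14), we obtain the main result:

$$\boxed{e^{-16J/T}\tau\ \Rightarrow\ \tau^*,\qquad \langle\tau^*\rangle=\frac{\ell^3}{\kappa}\,e^{O(1+L_\parallel/\ell)}=\ell^3\,2^{L_\parallel+O(\sqrt{L_\parallel})}.}\tag{18}$$

For $\ell\ge L_\parallel$, the mean is $\ell^3/\kappa$ up to constants independent of both lattice dimensions. The relation between length and time is then $\ell\sim(\kappa e^{-16J/T}t)^{1/3}$.

## V. Infinite field with fast longitudinal jumps

Exponential lifetimes also occur at fixed temperature as $W\to\infty$. Take $E=\infty$, with longitudinal jumps infinitely faster than transverse ones [12]. Each row is then uniformly shuffled, and the row populations form a Markov chain. Its rates are $WR(u)+O(1)$, where $u$ lists the row densities and the polynomial $R$ averages (3) over independent sites. Krug *et al.* [13] studied the associated deterministic flow and its kink solutions. In this section, constants may depend on the stripe pattern but not on $W$.

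Fix a flat pattern with all widths at least 3. Write the density of defects in row $y$ as $M_y\xi_y$. Here $M_y=\epsilon^{3/2}$ next to an interface and $M_y=\epsilon^{5/2}$ elsewhere. Put $\eta=\epsilon^{1/2}$. By (4), the defect current between adjacent rows of one domain, and the net rate of pair creation across an interface, are respectively

$$\epsilon^{5/2}[\xi_y-\xi_{y'}+O(\eta)],\qquad \epsilon^3[1-\xi_y\xi_{y'}+O(\eta)].\tag{19}$$

The brackets are polynomials in $\xi$ and $\eta$.

A stationary profile carries the same particle current $\epsilon^3j$ between all adjacent rows. It must also be *neutral*, with equal numbers of excess particles and holes. At $\eta=0$ these conditions are solved by $\xi=1$, $j=0$.

This solution is nondegenerate. In the linearized equations, $\xi$ changes by a constant $d_i$ in domain $i$, with $d_i+d_{i+1}=(-1)^ij$. The alternating sum gives $j=0$, so the $d_i$ alternate in sign, and neutrality makes them vanish. The implicit function theorem now gives a stationary profile $\xi^*=1+O(\eta)$.

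Put $\phi=\xi-\xi^*$ and $V=\frac12\sum_yM_y\phi_y^2$. Let $\mathcal Q$ be the sum of $(\phi_y-\phi_{y'})^2$ over adjacent rows inside domains and of $(\phi_y+\phi_{y'})^2$ across interfaces. It vanishes only on the alternating mode, so $\mathcal Q\ge c|\phi|^2$ on neutral perturbations. For the linearized flow, (19) gives

$$\dot V\le-\tfrac12\epsilon^3\mathcal Q+C\epsilon^{7/2}|\phi|^2.$$

Fix $\epsilon$ small enough for this to be negative definite. Then $\dot V\le-\gamma V$ for the full flow in a small neighborhood $V\le v$, with $\gamma,v>0$ independent of $W$.

For the stochastic generator and a sufficiently small fixed $\lambda>0$, Taylor expansion in this neighborhood gives

$$\mathcal Le^{\lambda WV}\le We^{\lambda WV}\left[-\lambda\gamma V+C\lambda^2V+C/W\right]\le C'.$$

Starting from $V\le v/2$, Dynkin's formula therefore implies

$$P(\text{leaving }V\le v\text{ by time }t)\le(1+C't)\,e^{-\lambda vL_\parallel/2}.\tag{20}$$

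Every such stripe pattern, with its stationary defect profile, survives for a time exponential in $L_\parallel$.

## VI. Conclusion

In the limit $T\to0$ at fixed bias, the microscopic DLG has the activation energy $16J$ and the $\ell^3$ time scale proposed in [5,6]. Its stripe mobility, however, decreases as $2^{-L_\parallel}$ to exponential order, rather than as $1/L_\parallel$. The field feeds isolated particles into the empty part of a boundary row and sweeps them off the top of the island. Small islands therefore evaporate faster than large ones, and a row must be transferred against this bias until it is half complete. Evaporation followed by condensation on the same interface, the $t^{1/4}$ mechanism of [6], leaves all charges unchanged and displaces no domain in this limit.

These results have definite restrictions. Equation (18) takes $T\to0$ before the lattice becomes large. It starts from flat stripes and stops when one width has shrunk to a fixed fraction of the mean, so it bounds the time of complete segregation only from below. Equation (20) holds at fixed temperature and infinite field, but requires fast longitudinal jumps.

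Neither result covers the simulations of [5,6], which use infinite field and equal attempt rates at finite temperature. Whether a linear dependence on $L_\parallel$ holds asymptotically there remains open. It cannot be inferred from monomer diffusion alone, since that is also the transport mechanism behind (18).

## References

[1] A. J. Bray, Adv. Phys. **43**, 357 (1994).

[2] S. Katz, J. L. Lebowitz and H. Spohn, J. Stat. Phys. **34**, 497 (1984).

[3] K.-t. Leung, K. K. Mon, J. L. Vallés and R. K. P. Zia, Phys. Rev. Lett. **61**, 1744 (1988).

[4] R. K. P. Zia, L. B. Shaw and B. Schmittmann, Physica A **279**, 60 (2000).

[5] E. Levine, Y. Kafri and D. Mukamel, arXiv:cond-mat/0101324.

[6] P. I. Hurtado, J. Marro, P. L. Garrido and E. V. Albano, arXiv:cond-mat/0302243.

[7] K. Klymko, P. L. Geissler and S. Whitelam, arXiv:1602.01878.

[8] S. J. Cornell, K. Kaski and R. B. Stinchcombe, Phys. Rev. B **44**, 12263 (1991).

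[9] S. J. Cornell and A. J. Bray, Phys. Rev. E **54**, 1153 (1996).

[10] J. Beltrán and C. Landim, arXiv:1109.2776.

[11] S. Kim, arXiv:2405.08488.

[12] H. van Beijeren and L. S. Schulman, Phys. Rev. Lett. **53**, 806 (1984).

[13] J. Krug, J. L. Lebowitz, H. Spohn and M. Q. Zhang, J. Stat. Phys. **44**, 535 (1986).

[14] M. I. Freidlin and A. D. Wentzell, *Random Perturbations of Dynamical Systems* (Springer, 1984), Chap. 6; E. Olivieri and M. E. Vares, *Large Deviations and Metastability* (Cambridge University Press, 2005), Chap. 6.
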